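\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\I}{\mathbb I}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{The plasma on a spherical annulus from a single eigenvalue\\ of a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischmann and Forrester showed that the one-component plasma on a spherical annulus,
at coupling $\beta=2$ and with soft walls, is realized by the eigenvalues of a matrix
built from complex Gaussian and Haar unitary matrices. We give a shorter proof, for all
values of the parameters and with both normalization constants. Only one eigenvalue is
split off from the matrix. A rescaling of one row shows that the eigenvalue distribution,
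divided by the Boltzmann factor, is translation invariant in that eigenvalue, and exchange
symmetry then forces the quotient to be constant. The argument needs no Jacobian for the
full Schur decomposition, no recurrence in the matrix size, and no Selberg integral.
\end{abstract}

\section{Introduction}
At the coupling $\beta=2$, the two-dimensional one-component plasma can be solved exactly
in the disk \cite{AJ81} and on the sphere \cite{Ca81}. In both geometries its Boltzmann
factor is also an eigenvalue probability density function (PDF). The relevant matrices are
complex Gaussian matrices in the first case \cite{Gi65}, and ratios of two such matrices in
the second \cite{Kr09}.

Fischmann and Forrester \cite{FF11} extended this correspondence to a spherical annulus.
For integers $n,N\ge M\ge1$ they constructed an $M\times M$ random matrix $G$ with element PDF
\begin{equation}\label{f}
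f(G)=\frac1{\mathcal N}\,\frac{|\det G|^{2(N-M)}}{\det(\I+G^\dagger G)^{n+N}} .
\end{equation}
Their main result \cite[Prop.~3.2]{FF11} states that the eigenvalue PDF of $G$ is
$p/\mathcal C$, for an explicit constant $\mathcal C$, where
\begin{equation}\label{p}
p(z_1,\dots,z_M)=\prod_{j=1}^M h(z_j)\prod_{1\le j<k\le M}|z_k-z_j|^2,
\qquad h(z)=\frac{|z|^{2(N-M)}}{(1+|z|^2)^{n+N-M+1}} .
\end{equation}
This is the result we reprove. The free energy and correlations studied in the later
sections of \cite{FF11} take (\ref{p}) as their starting point, and are not revisited here.

The proof in \cite{FF11} follows the method of \cite{HKPV09,FK09}; see also \cite{Du21}.
It has two substantial steps. The first is the Jacobian of the Schur decomposition, a
wedge product calculation on the quotient of the unitary group by its diagonal subgroup
(see the account in \cite[\S2.1]{BF22}). The second is the integration over the strictly
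triangular entries, done by a recurrence in both the matrix size and the exponent of the
determinant. To follow the constants, \cite{FF11} also uses the volume of the quotient and
Selberg's integral. There are other routes to formulas of this type. For $n=N=M$,
Krishnapur \cite{Kr09} replaced the second step by an argument based on rotations of the
sphere, while keeping the first. For products of Gaussian matrices and their inverses, the
triangular integrals become Gaussian once the Jacobian of a generalized Schur decomposition
has been computed \cite{ARRS16}. And the spherical transform on $GL(M,\C)$ gives eigenvalue
PDFs from singular value PDFs \cite{KK16}.

Our observation is that neither step has to be carried out. Eigenvalues listed in random
order are exchangeable, so it is enough to find how their distribution depends on one of
them. For a single eigenvalue the Jacobian is read off from the equation $Gv=zv$, and the
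dependence on $z$ is found by rescaling one row. The distribution of the remaining
$(M-1)\times(M-1)$ block is never identified, and no integral over matrix entries is
evaluated on the way from (\ref{f}) to (\ref{p}).

The separate ingredients have earlier sources. Splitting off one eigenvalue is the
incomplete Schur decomposition of Edelman, Kostlan and Shub \cite{EKS94}. Complex versions
appear in \cite{ABBCS18,MO23}, and a Kac--Rice form in \cite{Fy25}; we give a short proof of
the version we need. The rescaling is a part of the recurrence step in \cite{HKPV09,FK09}.
That one-variable conditional laws determine a positive joint PDF is a familiar principle
\cite{Br64}. What we have not found in the literature is their combination, in which
exchangeability takes the place of all the steps after the first.

In Section 2 we identify (\ref{p}) with the Boltzmann factor of the plasma and normalize it.
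In Section 3 we derive (\ref{f}), with its normalization, from the construction of $G$.
Section 4 contains the new proof of the passage from (\ref{f}) to (\ref{p}). Throughout,
$dz$ denotes Lebesgue measure on $\C$, and $(dX)$ denotes Lebesgue measure on the entries
of a complex matrix or vector $X$.

\section{The plasma and its Boltzmann factor}
Take a sphere of unit diameter, with $\theta$ the angle from the north pole and $\phi$ the
longitude. The cap above $\theta$ has the fraction $t=\sin^2(\theta/2)$ of the total area.
Remove northern and southern caps with area fractions $Q/(1+Q+q)$ and $q/(1+Q+q)$, and
spread a charge $-M$ uniformly over the annulus that remains. To this background add $M$
mobile unit charges. The pair potential is minus the logarithm of the chord length.

A unit charge at the north pole has potential $\Phi=-\log\sin(\theta/2)$, so that
$\sin\theta\,\Phi'(\theta)=t-1$. Gauss's law on the sphere states, more generally, that for
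an axially symmetric distribution $\sin\theta\,\Phi'(\theta)$ is $t$ times the total charge,
minus the charge above $\theta$. Within the annulus the background potential $V$ therefore
satisfies
$$
\sin\theta\,V'(\theta)=-Mt+M\big((1+Q+q)t-Q\big)=Mqt-MQ(1-t).
$$
Hence $2V=-MQ\log t-Mq\log(1-t)$, up to a constant. Soft walls mean that this expression is
used on the whole sphere.

Under the stereographic projection $z=e^{i\phi}\tan(\theta/2)$ we have $t=|z|^2/(1+|z|^2)$.
The area element is $dz/(1+|z|^2)^2$, and the squared chord length is
$|z-z'|^2/((1+|z|^2)(1+|z'|^2))$. At $\beta=2$ the Boltzmann measure is thus proportional to
$$
\prod_{j=1}^M\frac{|z_j|^{2MQ}\,dz_j}{(1+|z_j|^2)^{M(1+Q+q)+1}}\prod_{1\le j<k\le M}|z_k-z_j|^2 ,
$$
which is (\ref{p}) when
\begin{equation}\label{Qq}
MQ=N-M,\qquad Mq=n-M .
\end{equation}

To normalize (\ref{p}), write the product over pairs as $|\det[z_k^{j-1}]|^2$ and expand.
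Distinct monomials are orthogonal for the radial weight $h$, so the integral of $p$ over
$\C^M$ is $M!\prod_{j=0}^{M-1}\int|z|^{2j}h(z)\,dz$. By Euler's beta integral the $j$th
factor is $\pi B(N-M+1+j,\,n-j)$. The integral of $p$ is therefore
\begin{equation}\label{C}
\mathcal C=M!\,\pi^M\prod_{j=0}^{M-1}\frac{\Gamma(N-M+1+j)\,\Gamma(n-M+1+j)}{\Gamma(n+N-M+1)} .
\end{equation}

\section{The random matrix ensemble}
Let $a$ and $X$ be matrices of sizes $n\times M$ and $M\times N$, whose entries are
independent with PDF $\pi^{-1}e^{-|z|^2}$. Let $U$ be an independent $M\times M$ Haar
unitary matrix. The ensemble of \cite{FF11} is defined by
\begin{equation}\label{G}
A=a^\dagger a,\qquad Y=A^{-1/2}X,\qquad G=U(YY^\dagger)^{1/2}.
\end{equation}
There the form of (\ref{f}) is obtained by quoting the PDF of $Y$ and a result of
\cite{FBKSZ12}, and $\mathcal N$ is found from Selberg's integral. For completeness we derive
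both from one Gaussian integral. The first part of the working is that of
\cite[Prop.~1]{FK09}, and the second is the classical use of Laplace transforms for Wishart
matrices \cite{Mu82}.

\begin{proposition}\label{P1}
The matrix $G$ in (\ref{G}) has element PDF (\ref{f}), with
\begin{equation}\label{N}
\mathcal N=\pi^{M^2}\prod_{j=0}^{M-1}
\frac{\Gamma(N-M+1+j)\,\Gamma(n-M+1+j)}{\Gamma(n+N-M+1+j)\,\Gamma(1+j)} .
\end{equation}
\end{proposition}

\noindent Proof.\quad
Let $b$ range over $m\times M$ matrices, $m\ge M$. For $s\ge0$ and $Z$ positive definite,
\begin{equation}\label{gauss}
\int(\det b^\dagger b)^s\,e^{-\Tr(Zb^\dagger b)}\,\frac{(db)}{\pi^{mM}}
=\frac{\gamma_{m,s}}{(\det Z)^{m+s}},\qquad
\gamma_{m,s}:=\prod_{j=0}^{M-1}\frac{\Gamma(m-j+s)}{\Gamma(m-j)} .
\end{equation}
Indeed, the substitution $b\mapsto bZ^{-1/2}$ reduces this to $Z=\I$. In that case
$\det b^\dagger b$ is the product of the squared distances of each Gaussian column from the
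span of the earlier ones, and these are independent gamma variables of shapes
$m,m-1,\dots,m-M+1$.

Given $a$, the PDF of $Y$ is $\pi^{-MN}(\det A)^Ne^{-\Tr(AYY^\dagger)}$. Averaging over $a$
by (\ref{gauss}) shows that $Y$ has distribution
\begin{equation}\label{Y}
\gamma_{n,N}\det(\I+YY^\dagger)^{-n-N}\,\pi^{-MN}(dY).
\end{equation}
Next consider the images of the measures
$$
\frac{(dY)}{\pi^{MN}}\qquad\text{and}\qquad
\frac{|\det G'|^{2(N-M)}\,(dG')}{\pi^{M^2}\gamma_{M,N-M}}
$$
under $S=YY^\dagger$ and $S=G'^\dagger G'$ respectively, where $G'$ is $M\times M$. By
(\ref{gauss}) both have Laplace transform $(\det Z)^{-N}$ for all positive definite $Z$, so
they are equal. Multiply both by $\gamma_{n,N}\det(\I+S)^{-n-N}$ and compare with (\ref{Y}).
It follows that (\ref{f}) is a PDF for $\mathcal N=\pi^{M^2}\gamma_{M,N-M}/\gamma_{n,N}$,
which is (\ref{N}). It follows too that if $G'$ has this PDF, then $G'^\dagger G'$ is
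distributed as $YY^\dagger$.

Finally, take $G'$ independent of $U$, with polar decomposition $U'(G'^\dagger G')^{1/2}$.
As $f$ is invariant under left multiplication by unitary matrices,
$UG'=UU'(G'^\dagger G')^{1/2}$ also has PDF $f$. But $UU'$ is Haar distributed and
independent of $G'$, so $UG'$ is distributed as $G$. \hfill$\square$

\section{The eigenvalue distribution}
\subsection{Splitting off one eigenvalue}
Let $M\ge2$. A matrix with eigenvalue $z$ is unitarily conjugate to one of the form
\begin{equation}\label{R}
R=\begin{bmatrix}z&w\\0&H\end{bmatrix},
\end{equation}
where $w$ is a row vector and $H$ is $(M-1)\times(M-1)$. To find the corresponding
integration formula we use the change of variables theorem with multiplicities
\cite[\S3.3]{EG92}. For a holomorphic map $\Psi:\C^M\to\C^M$ and a Borel function
$\psi\ge0$, it reads
\begin{equation}\label{area}
\int\sum_{y:\,\Psi(y)=g}\psi(y)\,(dg)=\int\psi(y)\,|\det\Psi'(y)|^2\,(dy).
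\end{equation}

\begin{proposition}\label{P2}
There is a constant $c_M>0$ with the following property. If $F(z,G)\ge0$ is a Borel function
unchanged by unitary conjugation of $G$, then
\begin{equation}\label{one}
\int\sum_{z\in\operatorname{spec}G}F(z,G)\,(dG)
=c_M\int F(z,R)\,|\det(z\I-H)|^2\,dz\,(dw)\,(dH).
\end{equation}
\end{proposition}

\noindent Proof.\quad
Almost every $G$ has distinct eigenvalues, and no eigenvector with first entry zero. (An
exceptional $G$ is a zero of the discriminant, or of the determinant with rows $e_1^TG^k$,
$0\le k<M$. Neither polynomial vanishes at the cyclic shift matrix.) We may thus write the
eigenvectors as $v=(1,x_2,\dots,x_M)^T$, and we put $x=(x_2,\dots,x_M)^T$.

Separate the first column of $G$ by writing $G=[\,g\;\;K\,]$. The equation $Gv=zv$ then says
$$
g=zv-Kx=:\Psi_K(z,x).
$$
So for fixed $K$, summing over the eigenvalues of $G$ is summing over the preimages of $g$
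under $\Psi_K$. Let $W_x$ be the unitary matrix obtained from $v,e_2,\dots,e_M$ by the
Gram--Schmidt procedure, so that $W_x^\dagger GW_x$ has the form (\ref{R}). Differentiating
$\Psi_K$ gives
\begin{equation}\label{jac}
\det\Psi_K'=\det\big[\,v,\;(z\I-G)e_2,\;\dots,\;(z\I-G)e_M\,\big]=\det(z\I-H).
\end{equation}
For the second equality, note that $\det[v,e_2,\dots,e_M]=1$, and so
$$
(\lambda-z)\det(\lambda\I-H)=\det(\lambda\I-G)
=(\lambda-z)\det\big[\,v,\;(\lambda\I-G)e_2,\;\dots,\;(\lambda\I-G)e_M\,\big];
$$
now cancel $\lambda-z$ and set $\lambda=z$. By (\ref{area}), the left side of (\ref{one}) is
therefore
$$
\int F(z,R)\,|\det(z\I-H)|^2\,dz\,(dx)\,(dK).
$$

For fixed $z$ and $x$, the matrix $G=[\,zv-Kx\;\;K\,]$ runs once through all solutions of
$Gv=zv$ as $K$ varies. Hence $K\mapsto(w,H)$ is an affine bijection, and its linear part
depends on $x$ alone. Thus $(dK)=J(x)\,(dw)\,(dH)$ for some $J(x)>0$, which gives (\ref{one})
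with $c_M=\int J(x)\,(dx)$. The choice $F=e^{-\Tr G^\dagger G}$ shows that $c_M$ is finite.
\hfill$\square$

\subsection{Exchange symmetry}
We can now prove the result of \cite{FF11}.

\begin{theorem}\label{T}
Let $n,N\ge M\ge1$, and let $G$ have element PDF (\ref{f}), as is the case for the matrix
(\ref{G}). The eigenvalues of $G$, listed in uniformly random order, have PDF $p/\mathcal C$,
with $p$ given by (\ref{p}) and $\mathcal C$ by (\ref{C}). They are thus distributed as the
stereographic projection of the $\beta=2$ soft wall plasma with parameters (\ref{Qq}).
\end{theorem}

\noindent Proof.\quad
For $M=1$ we have $f=h/\mathcal N$, so suppose $M\ge2$. Taking the Schur complement of the
top left entry of $\I+R^\dagger R$ gives
$$
\det(\I+R^\dagger R)=(1+|z|^2)\,\det\Big(\I+H^\dagger H+\frac{w^\dagger w}{1+|z|^2}\Big).
$$
Substitute $w=(1+|z|^2)^{1/2}u$, so that $(dw)=(1+|z|^2)^{M-1}(du)$. Since also
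$\det R=z\det H$, the dependence on $z$ factors out of the integral over $w$,
\begin{equation}\label{fact}
\int f(R)\,(dw)=h(z)\,\kappa(H).
\end{equation}
The form of the function $\kappa\ge0$ plays no role.

Let $P$ be the distribution of the randomly ordered eigenvalues. Almost surely they are
distinct and nonzero, so $p>0$ almost everywhere with respect to $P$. Hence $\mu:=P/p$ is a
$\sigma$-finite measure on $\C^M$, and it is symmetric in the $M$ coordinates. We must show
that $\mu$ is a multiple of Lebesgue measure.

Let $\varphi\ge0$ be a Borel function on $\C^M$. Apply Proposition \ref{P2} with
$$
F(z,G)=\frac{f(G)}M\,\Big\langle\frac{\varphi}{p}(z,z_2,\dots,z_M)\Big\rangle ,
$$
where $z_2,\dots,z_M$ are the other eigenvalues of $G$, the brackets average over their
orderings, and $\varphi/p$ is read as $0$ where $p=0$. The left side of (\ref{one}) is then
$\int\varphi\,d\mu$. On the right side $z_2,\dots,z_M$ are the eigenvalues of $H$, and so
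$$
p(z,z_2,\dots,z_M)=h(z)\,|\det(z\I-H)|^2\,\tilde p(H),
$$
where $\tilde p(H)$ collects the factors of (\ref{p}) not involving $z$. This product is
nonzero for almost all $(z,H)$. Its first factor cancels against (\ref{fact}), and its second
against the Jacobian in (\ref{one}), leaving
\begin{equation}\label{flat}
\int\varphi\,d\mu=\frac{c_M}M\int\frac{\kappa(H)}{\tilde p(H)}\,
\Big\langle\int_\C\varphi(z,z_2,\dots,z_M)\,dz\Big\rangle\,(dH).
\end{equation}

By (\ref{flat}), $\mu$ is invariant under translation of the first coordinate. Being
symmetric, it is invariant under translation of every coordinate. A $\sigma$-finite
translation invariant measure is a multiple of Lebesgue measure: if $E=-E$ is a cube of unit
volume and $B$ is a Borel set, Tonelli's theorem gives
$$
\mu(B)=\iint\chi_E(y)\chi_B(x+y)\,\mu(dx)\,(dy)
=\iint\chi_E(y-x)\chi_B(y)\,\mu(dx)\,(dy)=\mu(E)\operatorname{vol}(B).
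$$
Thus $P$ has PDF proportional to $p$, and the constant is fixed by (\ref{C}).
\hfill$\square$\\

We remark that the proof uses only the invariance of $f$ under unitary conjugation and the
factorization (\ref{fact}), with $h$ positive almost everywhere. It therefore applies
unchanged to non-integer $n$ and $N$, whenever (\ref{f}) is normalizable. It applies as well
to $f(G)\propto e^{-\Tr G^\dagger G}$, for which (\ref{fact}) is immediate with
$h(z)=e^{-|z|^2}$, and it then gives Ginibre's formula \cite{Gi65}.

\begin{thebibliography}{99}

\bibitem{ARRS16} K.~Adhikari, N.K.~Reddy, T.R.~Reddy and K.~Saha,
\emph{Determinantal point processes in the plane from products of random matrices},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{52} (2016), 16--46.

\bibitem{AJ81} A.~Alastuey and B.~Jancovici,
\emph{On the classical two-dimensional one-component Coulomb plasma},
J. Physique \textbf{42} (1981), 1--12.

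\bibitem{ABBCS18} D.~Armentano, C.~Beltr\'an, P.~B\"urgisser, F.~Cucker and M.~Shub,
\emph{A stable, polynomial-time algorithm for the eigenpair problem},
J. Eur. Math. Soc. \textbf{20} (2018), 1375--1437.

\bibitem{Br64} D.~Brook,
\emph{On the distinction between the conditional probability and the joint probability
approaches in the specification of nearest-neighbour systems},
Biometrika \textbf{51} (1964), 481--483.

\bibitem{BF22} S.-S.~Byun and P.J.~Forrester,
\emph{Progress on the study of the Ginibre ensembles I: GinUE}, arXiv:2211.16223.

\bibitem{Ca81} J.M.~Caillol,
\emph{Exact results for a two-dimensional one-component plasma on a sphere},
J. Physique Lett. \textbf{42} (1981), L245--L247.

\bibitem{Du21} G.~Dubach,
\emph{On eigenvector statistics in the spherical and truncated unitary ensembles},
Electron. J. Probab. \textbf{26} (2021), no.~124.

\bibitem{EKS94} A.~Edelman, E.~Kostlan and M.~Shub,
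\emph{How many eigenvalues of a random matrix are real?},
J. Amer. Math. Soc. \textbf{7} (1994), 247--267.

\bibitem{EG92} L.C.~Evans and R.F.~Gariepy,
\emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{FBKSZ12} J.~Fischmann, W.~Bruzda, B.A.~Khoruzhenko, H.-J.~Sommers and K.~\.Zyczkowski,
\emph{Induced Ginibre ensemble of random matrices and quantum operations},
J. Phys. A \textbf{45} (2012), 075203.

\bibitem{FF11} J.~Fischmann and P.J.~Forrester,
\emph{One-component plasma on a spherical annulus and a random matrix ensemble},
J. Stat. Mech. (2011), P10003; arXiv:1107.5220.

\bibitem{FK09} P.J.~Forrester and M.~Krishnapur,
\emph{Derivation of an eigenvalue probability density function relating to the Poincar\'e disk},
J. Phys. A \textbf{42} (2009), 385204.

\bibitem{Fy25} Y.V.~Fyodorov,
\emph{Kac-Rice inspired approach to non-Hermitian random matrices}, arXiv:2506.21058.

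\bibitem{Gi65} J.~Ginibre,
\emph{Statistical ensembles of complex, quaternion, and real matrices},
J. Math. Phys. \textbf{6} (1965), 440--449.

\bibitem{HKPV09} J.B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag,
\emph{Zeros of Gaussian analytic functions and determinantal point processes},
Amer. Math. Soc., 2009.

\bibitem{KK16} M.~Kieburg and H.~K\"osters,
\emph{Exact relation between singular value and eigenvalue statistics},
Random Matrices Theory Appl. \textbf{5} (2016), 1650015.

\bibitem{Kr09} M.~Krishnapur,
\emph{From random matrices to random analytic functions},
Ann. Probab. \textbf{37} (2009), 314--346.

\bibitem{MO23} A.~Maltsev and M.~Osman,
\emph{Bulk universality for complex non-Hermitian matrices with independent and identically
distributed entries}, arXiv:2310.11429.

\bibitem{Mu82} R.J.~Muirhead,
\emph{Aspects of multivariate statistical theory}, Wiley, 1982.

\end{thebibliography}
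\end{document}
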